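\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\kro}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}
\newtheorem*{thms}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The minus space through a norm inequality]
{The minus space of half-integral weight: a proof by a norm inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

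\begin{abstract}
Baruch and Purkait proved that, for $M$ odd and square-free, the Niwa
isomorphism carries a certain common eigenspace in weight $k+1/2$ and
level $4M$ onto the newforms of weight $2k$ and level $2M$. We give a short
proof. One inequality for Petersson norms describes both spaces in terms of
the operators $U$, and the Shimura lifts match the two descriptions.
\end{abstract}
\maketitle

\section{Introduction}
Fix an integer $k\ge1$ and an odd square-free integer $M\ge1$. A trace
identity of Niwa~\cite{Niwa2} gives a Hecke isomorphism $\psi$ from
$S_{k+1/2}(\Gamma_0(4M))$ to $S_{2k}(\Gamma_0(2M))$.
Kohnen~\cite{Kohnen1,Kohnen2} located the newforms of level $M$ inside his
plus space, and Manickam, Ramakrishnan and Vasudevan~\cite{MRV} defined a
space that corresponds to the newforms of level $2M$.

Building on the $2$-adic work of Loke and Savin~\cite{LS}, Baruch and
Purkait~\cite{BP} attached to every prime $p\mid 2M$ an operator $\tQ_p$, an
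involution $\tW_{p^2}$ and the conjugate $\tQ'_p$ of the first by the second.
They showed that the common $-1$ eigenspace of all the $\tQ_p$ and $\tQ'_p$,
their minus space, is the inverse image under $\psi$ of the new space. Related
descriptions of newforms, global and local, are given in \cite{BKP,Ishimoto,Su}.

The proof in \cite{BP} has two parts. The first obtains relations among the
operators from a presentation of a metaplectic Iwahori Hecke algebra, and
checks self-adjointness by a calculation with Kronecker symbols. The second
assembles the inverse image of the old space, at levels $4$, $4p$ and $4M$ in
turn, from Kohnen's isomorphism theorems, Deligne's bound and dimension counts.

We replace the second part by one observation. A self-adjoint operator with
eigenvalues in $\{p,-1\}$ lengthens every vector outside its $-1$
eigenspace. Hence
\[
\|\tQ_p\tQ'_pf\|=\|f\|\quad\Longleftrightarrow\quad \tQ_pf=\tQ'_pf=-f.
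\]
Now $\tQ_p\tQ'_p$ is a multiple of $U_{p^2}^2$, the same reasoning applies to
$U_p^2$ in weight $2k$, and the Shimura lifts intertwine $U_{p^2}$ with $U_p$.
This treats all levels at once. It needs no old forms of half-integral weight,
no isomorphism theorem for the plus space and no bound on Hecke eigenvalues.
It also shortens the first part. A norm does not see constants of absolute
value one, so the metaplectic cocycle need not be followed through products of
double cosets. For odd $p$, what remains is one matrix identity in $\SL_2(\F_p)$.

Several ingredients come from earlier work. The relations in
Proposition~\ref{prop:rel}, which we prove afresh, are due to Baruch and
Purkait, who also use Shimura lifts to transport equations in $U_{p^2}$.
Composing $U_p$ with an Atkin--Lehner operator in half-integral weight goes back
to Kohnen~\cite{Kohnen2} and Ueda~\cite{Ueda2}. In integral weight, the
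description of newforms by traces is that of Serre~\cite{Serre} and
Li~\cite{Li}, put in eigenspace form in \cite{BP0}. Their description by the
equation $U_p^2=p^{2k-2}$ is in Deo and Medvedovsky~\cite[\S6]{DM}, where it is
derived using the Weil bound.

The paper is organized as follows. Section~2 states the four classical theorems
that we quote, all of which are used in \cite{BP} as well. Section~3 contains
the computation in $\SL_2(\F_p)$. In Section~4 we define the operators
classically and prove their relations; an appendix matches these definitions
with the adelic ones. Section~5 gives the norm inequality. In Section~6 we
deduce the theorem of Baruch and Purkait:

\begin{thms}
Put
\[
S^-_{k+1/2}(4M)=\{f\in S_{k+1/2}(\Gamma_0(4M)):
\tQ_pf=\tQ'_pf=-f\text{ for all primes }p\mid 2M\}.
\]
The Niwa map restricts to an isomorphism from $S^-_{k+1/2}(4M)$ onto
$S^{\mathrm{new}}_{2k}(\Gamma_0(2M))$. Moreover $S^-_{k+1/2}(4M)$ has a basis of
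simultaneous eigenforms of the $T_{q^2}$, $q\nmid 2M$, and the $U_{p^2}$,
$p\mid 2M$.
\end{thms}

\section{Preliminaries and Notation}
The letters $p$ and $q$ denote primes. Put $N=4M$, $e(z)=e^{2\pi iz}$ and
\[
x(s)=\mat1s01,\qquad w=\mat0{-1}10,\qquad
U_m\sum a(n)e(nz)=\sum a(mn)e(nz).
\]
Operators named by letters act on the left, so $BA$ means first $A$ and then
$B$. We write $X\doteq Y$ if $X=\zeta Y$ for a constant $\zeta$ with $|\zeta|=1$.

As in \cite{Shimura}, let $\mathcal G$ be the group of pairs $(\alpha,\phi)$,
where $\alpha=\smat abcd\in\GL_2^+(\Q)$ and $\phi$ is holomorphic on the upper
half plane with $\phi(z)^2\doteq\det(\alpha)^{-1/2}(cz+d)$. Its product and its
right action on functions are
\[
(\alpha,\phi)(\alpha',\phi')=(\alpha\alpha',\phi(\alpha'z)\phi'(z)),\qquad
f|(\alpha,\phi)=\phi(z)^{-2k-1}f(\alpha z).
\]
Let $\theta(z)=\sum_{n\in\Z}e(n^2z)$. The group $\Gamma_0(4)$ embeds in
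$\mathcal G$ by
\begin{equation}\label{eq:j}
\gamma\longmapsto\gamma^*=\Big(\gamma,\frac{\theta(\gamma z)}{\theta(z)}\Big)
=\Big(\gamma,\ \varepsilon_d^{-1}\kro cd(cz+d)^{1/2}\Big),
\end{equation}
where $\varepsilon_d$ is $1$ for $d\equiv1$ and $i$ for $d\equiv3\pmod4$. Let
$\Delta$ be the image of $\Gamma_0(N)$, and let $S=S_{k+1/2}(\Gamma_0(N))$ be
the space of cusp forms fixed by $\Delta$. In every weight we divide the
Petersson product by the covolume. It is then independent of the group used to
compute it, and slash operators preserve it.

The old space in $S_{2k}(\Gamma_0(2M))$ is spanned by the forms $G(z)$ and
$G(pz)$ with $p\mid2M$ and $G\in S_{2k}(\Gamma_0(2M/p))$. The new space
$S_{2k}^{\mathrm{new}}(\Gamma_0(2M))$ is its orthogonal complement. We call any
element of the new space \emph{new}.

\begin{thm}[Atkin--Lehner \cite{AL}]\label{thm:AL}
The old space and the new space each have a basis of simultaneous eigenforms of
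the $T_q$, $q\nmid2M$. If $F\neq0$ is a new eigenform, then every form in
$S_{2k}(\Gamma_0(2M))$ with the same eigenvalues is a multiple of $F$, and $F$
is an eigenform of $U_p$ for all $p\mid2M$.
\end{thm}

\begin{thm}[Niwa \cite{Niwa2}; see also \cite{Ueda1}]\label{thm:Niwa}
There is a linear isomorphism $\psi:S\to S_{2k}(\Gamma_0(2M))$ such that
$\psi T_{q^2}=T_q\psi$ for all $q\nmid2M$.
\end{thm}

Our proof applies to any $\psi$ with this property. For
$f=\sum a(n)e(nz)\in S$ and square-free $t\ge1$, the Shimura lift is
\[
\Sh_tf=\sum_{n\ge1}\Bigg(\sum_{\substack{d\mid n\\(d,2M)=1}}
\kro{(-1)^kt}{d}d^{k-1}a(tn^2/d^2)\Bigg)e(nz).
\]

\begin{thm}[Shimura \cite{Shimura}, Niwa \cite{Niwa1}, Cipra \cite{Cipra}]
\label{thm:Sh}
The map $\Sh_t$ takes $S$ into $S_{2k}(\Gamma_0(2M))$, and
\[
\Sh_tT_{q^2}=T_q\Sh_t\quad(q\nmid2M),\qquad
\Sh_tU_{p^2}=U_p\Sh_t\quad(p\mid2M).
\]
\end{thm}

These statements are collected in \cite[\S3]{Purkait}. For $k=1$, cuspidality
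requires $f$ to be orthogonal to the unary theta series in $S$. There are none,
since such a series needs $4r^2\mid N$, where $r>1$ is the conductor of an odd
character. We also note that
\begin{equation}\label{eq:inj}
\Sh_tf=0\text{ for all }t\quad\Longrightarrow\quad f=0.
\end{equation}
Indeed, if $a(tn^2)$ is the first nonzero coefficient of $f$, then it is the
$n$th coefficient of $\Sh_tf$.

Finally let $\rho=(\smat4104,e^{\pi i/4})$, write
$\Delta\rho\Delta=\bigsqcup_v\Delta\rho_v$, and define on $S$
\begin{equation}\label{eq:Q2}
\tQ'_2f=\frac1{\sqrt2}\kro2{2k+1}\sum_vf|\rho_v.
\end{equation}
The sum is Kohnen's operator $Q$, and the normalization is that of \cite{BP}.

\begin{thm}[{Kohnen \cite[Proposition 1]{Kohnen2}}]\label{thm:K}
The operator $\tQ'_2$ is self-adjoint and $(\tQ'_2-2)(\tQ'_2+1)=0$.
\end{thm}

\section{A Hecke relation for $\SL_2(\F_p)$}
The following computation is standard. Let $\SL_2(\F_p)$ act unitarily on the
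right on a finite-dimensional Hilbert space $V$. For a character
$\eta:\F_p^\times\to\{\pm1\}$, let $V_\eta$ be the subspace on which every
$\smat ab0d$ acts by $\eta(d)$. Put $Rv=\sum_{s\in\F_p}v|wx(s)$.

\begin{lem}\label{lem:finite}
The operator $R$ preserves $V_\eta$. On that space its adjoint is $\eta(-1)R$, and
\[
R^2=\eta(-1)p+\Big(\sum_{s\ne0}\eta(s)\Big)R.
\]
\end{lem}
\begin{proof}
Let $v,v'\in V_\eta$. Every $x(s)$ fixes $Rv$. A diagonal matrix $h$ normalizes
the group of the $x(s)$ and satisfies $wh=h^{-1}w$. As $\eta=\eta^{-1}$, it
follows that $Rv\in V_\eta$. Since $w^{-1}=-w$,
\[
\langle Rv,v'\rangle=p\langle v|w,v'\rangle=p\langle v,v'|w^{-1}\rangle
=\eta(-1)\langle v,Rv'\rangle.
\]
In $R^2v=\sum_{s,r}v|wx(s)wx(r)$ the terms with $s=0$ add up to $\eta(-1)pv$.
Those with a given $s\ne0$ add up to $\eta(s)Rv$, because
\[
wx(s)w=\mat{s^{-1}}{-1}0s\,w\,x(-s^{-1}).\qedhere
\]
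\end{proof}

\section{The classical operators}
For each $p\mid2M$ we now define operators $\tQ_p$, $\tW_{p^2}$ and $\tQ'_p$ on
$S$ and prove the following.

\begin{prop}\label{prop:rel}
Let $p\mid 2M$.
\begin{enumerate}
\item $\tQ_p$ is self-adjoint and $(\tQ_p-p)(\tQ_p+1)=0$.
\item $\tW_{p^2}$ is a unitary involution and $\tQ'_p=\tW_{p^2}\tQ_p\tW_{p^2}$.
\item $\tQ_p\tW_{p^2}\doteq p^{1-k}U_{p^2}$.
\end{enumerate}
\end{prop}

\subsection{Odd primes $p\mid M$}
Put $L=N/p$, $\chi=\kro{4p}{\cdot}$ and $S^\chi=S_{k+1/2}(\Gamma_0(N),\chi)$.
Choose $\beta\in\SL_2(\Z)$ with
\begin{equation}\label{eq:beta}
\beta\equiv w\pmod p,\qquad\beta\equiv I\pmod L.
\end{equation}
Let $\delta=(\smat p001,p^{-1/4})$ and $\omega_p=\beta^*\delta$, and set
\[
Af=f|\omega_p,\qquad
Bf=\sum_{s=0}^{p-1}f|\delta^{-1}x(s)^*=p^{3/4-k/2}U_pf.
\]

Both $A$ and $B$ map $S$ to $S^\chi$ and $S^\chi$ to $S$. For $B$ this is
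\cite[Proposition 1.5]{Shimura}. For $A$, take $\gamma=\smat abcd\in\Gamma_0(N)$
and put $\gamma'=\beta\smat a{pb}{c/p}d\beta^{-1}$. By \eqref{eq:beta},
$\gamma'$ lies in $\Gamma_0(N)$, and its lower right entry $d'$ is congruent to
$d$ modulo $L$ and to $d^{-1}$ modulo $p$. Since $\kro cd=\chi(d)\kro{c/p}d$,
formula \eqref{eq:j} gives
\begin{equation}\label{eq:conj}
\omega_p\gamma^*\omega_p^{-1}=(\gamma')^*\,(I,\chi(d)),\qquad\chi(d')=\chi(d),
\end{equation}
which proves the claim. The matrix of $\omega_p$ is an Atkin--Lehner matrix, so
its square lies in $p\Gamma_0(N)$. Thus $A^2\doteq1$ on each of the two spaces,
and $A$ is an isometry of each onto the other. On $S$ we define
\[
\tQ_p=BA,\qquad \tW_{p^2}=\varepsilon_pp^{-1/2}AB,\qquad
\tQ'_p=\tW_{p^2}\tQ_p\tW_{p^2}.
\]

\begin{proof}[Proof of Proposition~\ref{prop:rel} for odd $p$]
Let $V$ be the space of cusp forms of weight $k+1/2$ fixed by $\gamma^*$ for all
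$\gamma\in\Gamma_1(L)\cap\Gamma(p)$. The group
$\Gamma_1(L)/(\Gamma_1(L)\cap\Gamma(p))=\SL_2(\F_p)$ acts unitarily on $V$.
Quadratic reciprocity gives $\chi(d)=\kro dp$ for $d\equiv1\pmod4$. Hence
$S\subseteq V_1$ and $S^\chi\subseteq V_\eta$, where $\eta=\kro\cdot p$. On both
spaces
\[
BAf=\sum_{s=0}^{p-1}f|\beta^*x(s)^*=Rf.
\]
Lemma~\ref{lem:finite} for the trivial character is now (1). For $\eta$ the
character sum in the lemma vanishes and $\eta(-1)=\varepsilon_p^2$, so
$\varepsilon_pp^{-1/2}BA$ is a self-adjoint involution of $S^\chi$. Its
conjugate by the isometry $A:S^\chi\to S$ is $\tW_{p^2}$, which gives (2). Lastly
\[
\tQ_p\tW_{p^2}=\varepsilon_pp^{-1/2}BA^2B\doteq p^{-1/2}B^2=p^{1-k}U_{p^2}.
\qedhere
\]
\end{proof}

\subsection{The prime $2$}
Choose integers $a,c$ with $4a+Mc=1$. The Atkin--Lehner matrix
\begin{equation}\label{eq:mu}
\mu=\mat{4a}{-1}{Nc}4=\mat1a{-4}{Mc}\mat0{-1}40
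\end{equation}
normalizes $\Gamma_0(N)$, and $\mu^2\in4\Gamma_0(N)$. This factorization and the
formula $\theta(-1/(4z))=(-2iz)^{1/2}\theta(z)$ show that
$\omega_4=(\mu,\theta(\mu z)/\theta(z))$ belongs to $\mathcal G$. With $\tQ'_2$
as in \eqref{eq:Q2}, we define
\[
\tW_4f=f|\omega_4,\qquad\tQ_2=\tW_4\tQ'_2\tW_4.
\]

\begin{proof}[Proof of Proposition~\ref{prop:rel} for $p=2$]
The rule $\alpha\mapsto(\alpha,\theta(\alpha z)/\theta(z))$ is multiplicative.
So $\omega_4$ normalizes $\Delta$ and $\omega_4^2\in(4I,1)\Delta$. This gives
(2), and then Theorem~\ref{thm:K} gives (1). For (3), let
$\xi=(\smat1004,\sqrt2)$. The identity
\[
\mat4104\mu=4\mat10{Nc}1\mat1004
\]
shows that
$\Delta\rho\Delta\,\omega_4=\Delta\rho\omega_4\Delta=\Delta\xi\Delta\,(4I,\zeta)$
for some $\zeta$ with $|\zeta|=1$. By \cite[Proposition 1.5]{Shimura}, summing
over the cosets of $\Delta$ in $\Delta\xi\Delta$ gives the operator
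$2^{3/2-k}U_4$. Hence $\tQ_2\tW_4=\tW_4\tQ'_2\doteq2^{1-k}U_4$.
\end{proof}

\section{A norm inequality for $U_p$}
We shall apply the next lemma in both weights.

\begin{lem}\label{lem:norm}
On a finite-dimensional Hilbert space, let $Q$ be self-adjoint with
$(Q-p)(Q+1)=0$, let $W$ be a unitary involution, and put $Q'=WQW$. For a vector
$v$ the following are equivalent:
\[
\mathrm{(i)}\ \ Qv=Q'v=-v;\qquad
\mathrm{(ii)}\ \ (QW)^2v=v;\qquad
\mathrm{(iii)}\ \ \|(QW)^2v\|=\|v\|.
\]
\end{lem}
\begin{proof}
Since $(QW)^2=QQ'$, (i) implies (ii), and (ii) clearly implies (iii). If $u_+$
is the component of a vector $u$ in the $p$ eigenspace of $Q$, then
\[
\|Qu\|^2=\|u\|^2+(p^2-1)\|u_+\|^2.
\]
So $\|Qu\|\ge\|u\|$, with equality only if $Qu=-u$. The same holds for $Q'$.
Therefore
\[
\|QQ'v\|\ge\|Q'v\|\ge\|v\|.
\]
Under (iii) both are equalities. The second gives $Q'v=-v$, and then the first
gives $Qv=-v$.
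\end{proof}

\begin{prop}\label{prop:new}
Let $F\in S_{2k}(\Gamma_0(2M))$. If $F$ is new, then $U_p^2F=p^{2k-2}F$ for all
$p\mid2M$. Conversely, if $\|U_p^2F\|=p^{2k-2}\|F\|$ for all $p\mid2M$, then $F$
is new.
\end{prop}
\begin{proof}
In this proof $F|\alpha=\det(\alpha)^k(cz+d)^{-2k}F(\alpha z)$. Fix $p\mid2M$,
put $L=2M/p$, and choose $\beta$ as in \eqref{eq:beta}. The Atkin--Lehner
operator $WF=F|\beta\smat p001$ is a unitary involution. Put
\[
QF=\sum_{s=0}^{p-1}F|\beta x(s)=p^{1-k}U_pWF,
\]
so that $QW=p^{1-k}U_p$. The matrices $I$ and $\beta x(s)$ represent
$\Gamma_0(2M)\backslash\Gamma_0(L)$. Hence $(Q+1)/(p+1)$ is the orthogonal
projection onto $S_{2k}(\Gamma_0(L))$. In particular Lemma~\ref{lem:norm}
applies, and its condition (i) says that $F$ is orthogonal to $G$ and to
$WG=p^kG(pz)$ for all $G\in S_{2k}(\Gamma_0(L))$. Thus $F$ is new exactly when
(i) holds for every $p\mid2M$. The two assertions follow from (ii) and (iii).
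\end{proof}

\section{The minus space}
The theorem in the introduction is contained in the following statement.

\begin{thm}\label{thm:main}
For $f\in S$ the following are equivalent:
\begin{enumerate}
\item[(a)] $f\in S^-_{k+1/2}(4M)$;
\item[(b)] $\Sh_tf$ is new for every square-free $t\ge1$;
\item[(c)] $U_{p^2}^2f=p^{2k-2}f$ for every $p\mid2M$;
\item[(d)] $\psi f$ is new.
\end{enumerate}
If $F$ runs through a basis of eigenforms of $S_{2k}^{\mathrm{new}}(\Gamma_0(2M))$,
then $\psi^{-1}F$ runs through a basis of $S^-_{k+1/2}(4M)$. Each $\psi^{-1}F$ is
an eigenform of the $T_{q^2}$, $q\nmid2M$, and the $U_{p^2}$, $p\mid2M$, with the
eigenvalues that $F$ has under $T_q$ and $U_p$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:rel}, Lemma~\ref{lem:norm} applies to $\tQ_p$ and
$\tW_{p^2}$ for every $p\mid2M$, and
\begin{equation}\label{eq:U}
U_{p^2}^2=\lambda_p\,p^{2k-2}(\tQ_p\tW_{p^2})^2\qquad\text{with }|\lambda_p|=1.
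\end{equation}

(a)$\Rightarrow$(b). The lemma and \eqref{eq:U} give
$U_{p^2}^2f=\lambda_pp^{2k-2}f$. By Theorem~\ref{thm:Sh},
$U_p^2\Sh_tf=\lambda_pp^{2k-2}\Sh_tf$ for all $p\mid2M$. So $\Sh_tf$ is new by
Proposition~\ref{prop:new}.

(b)$\Rightarrow$(c). By Proposition~\ref{prop:new} and Theorem~\ref{thm:Sh},
every $\Sh_t$ annihilates $U_{p^2}^2f-p^{2k-2}f$. Now use \eqref{eq:inj}.

(c)$\Rightarrow$(a). By \eqref{eq:U}, $f$ satisfies condition (iii) of the lemma
for every $p\mid2M$.

(b)$\Leftrightarrow$(d). By Theorem~\ref{thm:AL}, no system of eigenvalues of the
$T_q$ occurs in both the old and the new space. Interpolation gives a
polynomial $E$ in finitely many $T_q$ that acts as $1$ on the old space and as
$0$ on the new space. Thus $\ker E$ is the new space. Let $\widetilde E$ be the
same polynomial in the $T_{q^2}$. Then $E\psi=\psi\widetilde E$ and
$E\Sh_t=\Sh_t\widetilde E$. By the injectivity of $\psi$ and by \eqref{eq:inj},
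each of (d) and (b) is equivalent to $\widetilde Ef=0$.

As $\psi$ is bijective, the equivalence of (a) and (d) shows that it maps
$S^-_{k+1/2}(4M)$ isomorphically onto the new space. Let $F$ be a new eigenform,
with $U_pF=c_pF$ for $p\mid 2M$, and put $f=\psi^{-1}F$. By
Theorem~\ref{thm:Niwa}, $f$ is an eigenform of the $T_{q^2}$ with the eigenvalues
of $F$. So every $\Sh_tf$ is a multiple of $F$, by Theorems~\ref{thm:AL}
and~\ref{thm:Sh}. Hence $\Sh_t(U_{p^2}f-c_pf)=0$ for all $t$, and
\eqref{eq:inj} gives $U_{p^2}f=c_pf$.
\end{proof}

\begin{remark}
Condition (c) describes the minus space by a recurrence. A form
$\sum a(n)e(nz)\in S$ lies in it if and only if $a(p^4n)=p^{2k-2}a(n)$ for all
$n\ge1$ and all $p\mid2M$.
\end{remark}

\appendix
\section{Comparison with the adelic definitions}
We check that our $\tQ_p$ and $\tQ'_p$ are the operators so named in \cite{BP}.
We may assume $S\ne0$. Fix $p\mid2M$, let $K$ be the closure of $\Gamma_0(N)$ in
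$\SL_2(\Q_p)$, and put $C_n=K\smat0{p^{-n}}{-p^n}0K$. In \cite{BP}, a form $f$ is
identified with an automorphic form $\Phi_f$ on the adelic double cover of
$\SL_2$, by \cite[Proposition 3]{Waldspurger}. On $\Phi_f$ acts an element
$\mathcal U_n$ of the Hecke algebra at $p$, which is supported above $C_n$ and has
absolute value one there. For odd $p$, the operators $\tQ_p$ and $\tW_{p^2}$ are
those induced by $\mathcal U_0$ and $p^{-1/2}\mathcal U_1$. For $p=2$, the
operator $\tQ'_2$ is \eqref{eq:Q2} and $\tW_4$ is induced by $\mathcal U_1$. The
remaining operators are conjugates by $\tW_{p^2}$, so it is enough to identify
$\tW_{p^2}$ up to a scalar.

We use the usual passage from adelic to classical double cosets. Suppose that
$C_n=\bigsqcup_iK\alpha\gamma_i$, where $\gamma_i\in\Gamma_0(N)$ and
$\alpha\in\SL_2(\Q)$ lies in the closure of $\Gamma_0(N)$ at every prime other
than $p$. Then $C_n=C_n^{-1}=\bigsqcup_i\gamma_i^{-1}\alpha^{-1}K$. So, up to a
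constant of absolute value one, $\mathcal U_n$ translates $\Phi_f$ on the right
by a lift of $\alpha^{-1}$ and then sums the translates by lifts of the
$\gamma_i^{-1}$, each divided by the scalar through which that lift acts on
$\Phi_f$. The components away from $p$ act by unitary characters, so the
translations may be made at all finite places together. Left invariance under
$\SL_2(\Q)$ then moves them to the real place. Therefore $\mathcal U_n$ induces
\begin{equation}\label{eq:dict}
f\longmapsto\zeta\sum_if|\tilde\alpha\gamma_i^*,
\end{equation}
where $\tilde\alpha\in\mathcal G$ lies above $\alpha$ and $|\zeta|=1$.

Let $p$ be odd. Then $C_0=\SL_2(\Z_p)\smallsetminus K=\bigsqcup_sK\beta x(s)$, so
$\mathcal U_0$ induces $\zeta BA$. By its definition, $1+\mathcal U_0$ is the
genuine extension of the characteristic function of $\SL_2(\Z_p)$, and so is
$p+1$ times an idempotent. Thus $\zeta BA$ and $BA$ both have their eigenvalues
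in $\{p,-1\}$, which forces $\zeta=1$. Conjugation by the matrix of
$\omega_p^{-1}$ preserves $K$ and carries $C_0$ to $C_1$. So for $C_1$ we may take
$\tilde\alpha=\delta^{-1}\omega_p$ and $\gamma_s^*=\omega_p^{-1}x(s)^*\omega_p$,
the latter being in $\Delta$ by \eqref{eq:conj}. The sum in \eqref{eq:dict} is
then $ABf$, as required.

For $p=2$, the matrix $\smat0{1/2}{-2}0$ normalizes $K$, and $C_1=K\cdot\frac12\mu$
by \eqref{eq:mu}. So $\mathcal U_1$ induces $f\mapsto\zeta f|\omega_4$. This
completes the comparison.

\begin{remark}
The explicit sums in \cite[Proposition 4.2]{BP} give a separate check for odd
$p$. Let $y(s)$ be the transpose of $x(s)$, and let $Lm\equiv-1\pmod p$. The sums
for $\mathcal U_0$ and $\mathcal U_1$ can be written
\[
\sum_{s\bmod p}f|y(L)^*x(s)^*,\qquad
\varepsilon_p\kro Lp\sum_{s\bmod p}f|\delta^{-1}x(m)^*y(Ls)^*\delta.
\]
Comparing bottom rows modulo $p$ shows that the first is $Rf=BAf$. In the
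second, $x(m)y(Ls)\equiv\smat{-m}0{*}L\,x(L-Ls)\,w\pmod p$, and the triangular
factor acts on $f|\delta^{-1}\in V$ by $\kro Lp$. So the second is
$\varepsilon_pABf$. (The comparison with Ueda's operator in
\cite[Remark 3]{BP} differs from this by a sign in one term. Also, the lower
right entry of the matrix in \cite[Proposition 4.8(2)]{BP} must be a multiple of
$4$, as in \eqref{eq:mu}, for that matrix to represent $C_1$.)
\end{remark}

\end{document}
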